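\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newtcolorbox{mainbox}{sharp corners,boxrule=0pt,colback=blue!4,colframe=blue!4}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\lecx}{\preceq_{\mathrm{cx}}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SG}{\mathrm{S\Gamma}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\wk}{\mathsf{w}}
\newcommand{\st}{\mathsf{s}}

\title{\textbf{Laplace Comparison of Random Vectors in the Convex Order: Sharp Dimensional Rates and Leading Constants}}
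\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the random vectors of $\R^d$ whose projections are sub-exponential, or sub-Gamma, with variance factor $\sigma^2$ and scale $\alpha$. Let $c_d$ be the least multiple of the rotation-invariant Laplace vector that dominates all of them in the convex order. Khribch and Ch\'erief-Abdellatif placed the growth of $c_d$ between $d^{1/4}$ and $d$. They asked for the true rate, and whether another normalized benchmark has a better one. We prove that the rate is $d^{1/4}$, so that no benchmark has a better one. More precisely, up to universal factors, $c_d$ equals $\sigma+\sqrt{\sigma\alpha}\,d^{1/4}$ when $\alpha\le\sigma$, and $\alpha+\alpha(d/\log(e\alpha/\sigma))^{1/4}$ when $\alpha\ge\sigma$. We also find the order of the best normalized benchmark, for all parameters and for general bounds on the moment generating function. The upper bounds rest on a dimension-free criterion: a centered vector is dominated by the Laplace vector, up to a universal factor, exactly when it is the product of a sub-Gaussian scalar and a sub-Gaussian vector, with any dependence. Finally, a coupling from filtering theory determines the coefficient of $d^{1/4}$ within a factor $1.35$. For $\alpha\le\sigma$, it lies between $0.5648\sqrt{\sigma\alpha}$ and $0.7585\sqrt{\sigma\alpha}$, which excludes the value $\sqrt{\sigma\alpha/\pi}$ suggested by random spherical codes.
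\end{abstract}

{\small\noindent\emph{Keywords:} convex order, sub-exponential vectors, sub-Gamma vectors, Gaussian scale mixtures, random codes, innovation process.}

\section{Introduction}
\label{sec:intro}

The Chernoff method controls a random vector one linear form at a time. A comparison with a fixed law can control all its convex functions together. For integrable vectors of $\R^d$, write $X\lecx Z$ if $\E[f(X)]\le\E[f(Z)]$ for all convex $f\colon\R^d\to\R$, and let $G$ be a standard Gaussian vector. \citet[Theorem 1.1]{vh}, building on \citet{tal} and \citet{liu}, proved that there is a universal constant $c^*$ such that, for centered $X$,
\begin{align}
\Prob(|\langle v,X\rangle|>t)\le 2e^{-t^2/2}\ \text{ for all } |v|=1,\ t\ge0
\quad\Longrightarrow\quad X\lecx c^*G .
\label{eq:vh}
\end{align}
\citet{st} give a short proof. Optimal constants on the line are due to \citet{dp} and \citet{zhang}.

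The hypothesis of Bernstein's inequality is weaker, since it bounds exponential moments only at small frequencies. \citet{kc} studied the analogue of \eqref{eq:vh} under this hypothesis. We place their two classes in a slightly larger family.

\begin{mainbox}
\begin{defn}[Envelopes and classes]
An \emph{envelope} with variance factor $\sigma^2\in(0,\infty)$ is a function $\Psi\colon[0,\infty)\to[0,\infty]$ with $\Psi(0)=0$ such that $\Psi(\lambda)/\lambda^2$ is nondecreasing and tends to $\sigma^2/2$ as $\lambda\to0$. Its class $\Cl_d(\Psi)$ consists of the random vectors of $\R^d$ with
\begin{align*}
\E\bigl[e^{\langle w,X\rangle}\bigr]\le e^{\Psi(|w|)}\qquad\text{for all } w\in\R^d .
\end{align*}
The two \emph{Bernstein classes} are $\SE_d(\sigma^2,\alpha)$, for $\Psi(\lambda)=\sigma^2\lambda^2/2$ on $[0,1/\alpha]$, and $\SG_d(\sigma^2,\alpha)$, for $\Psi(\lambda)=\sigma^2\lambda^2/(2(1-\alpha\lambda))$ on $[0,1/\alpha)$. In both cases $\Psi=\infty$ elsewhere.
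\end{defn}
\end{mainbox}

Expanding at $w=0$ shows that the elements of a class are centered, and that their projections on unit vectors have variance at most $\sigma^2$. Comparing the envelopes gives
\begin{align}
\SE_d(\sigma^2,\alpha)\subseteq\SG_d(\sigma^2,\alpha)\subseteq\SE_d(2\sigma^2,2\alpha).
\label{eq:incl}
\end{align}
These classes allow exponential tails, so the Gaussian benchmark is replaced by the Laplace vector
\begin{align*}
\Lap_d\coloneqq QG,\qquad Q\coloneqq\sqrt{2W},
\end{align*}
where $W$ is a standard exponential variable independent of $G$.

\begin{mainbox}
\begin{defn}[Least multiples]
For centered integrable $X$ and $Z$, let $\|X\|_Z\coloneqq\inf\{c>0\colon X\lecx cZ\}$. Let $K(Z)\coloneqq\E[|\langle\Theta,Z\rangle|]$, with $\Theta$ uniform on the unit sphere and independent of $Z$. For a given class, set
\begin{align*}
c_d(Z)\coloneqq\sup_{X\in\Cl_d(\Psi)}\|X\|_Z,\qquad
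c_d\coloneqq c_d(\Lap_d),\qquad
\bar c_d\coloneqq\inf_{Z\colon K(Z)>0}c_d(Z)\,K(Z).
\end{align*}
\end{defn}
\end{mainbox}

Thus $\bar c_d$ is the best constant among the benchmarks normalized by $K(Z)=1$, of which $\Lap_d$ is one. For the Bernstein classes, \citet[Theorems 1--3 and Proposition 8]{kc} compute $c_1$ and prove that $c_d\ge c_1\ge\sigma\vee\alpha$ and
\begin{align}
\frac{b}{\sqrt{2\pi}}\,\lfloor\sqrt d\rfloor^{1/2}\le\bar c_d\le c_d\le d\,c_1,
\label{eq:known}
\end{align}
with an explicit $b\le\sigma\wedge\alpha$. Their Section 6 leaves open the rate in (Q1) and the question (Q2) below. Once the rate is known, (Q3) comes next.

\begin{mainbox}
\begin{enumerate}
\item[(Q1)] How fast does $c_d$ grow, and how does it depend on $\sigma$ and $\alpha$?
\item[(Q2)] Is $\bar c_d$ of the same order as $c_d$?
\item[(Q3)] What is the constant in front of the rate?
\end{enumerate}
\end{mainbox}

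\paragraph{Our results.} For (Q1), Theorem~\ref{thm:rate} gives, for both Bernstein classes and up to universal factors,
\begin{align}
c_d\asymp
\begin{cases}
\sigma+\sqrt{\sigma\alpha}\;d^{1/4}&\text{if }\alpha\le\sigma,\\[3pt]
\alpha+\alpha\Bigl(\dfrac{d}{\log(e\alpha/\sigma)}\Bigr)^{1/4}&\text{if }\alpha\ge\sigma.
\end{cases}
\label{eq:rate}
\end{align}
This lowers the upper bound in \eqref{eq:known} from $d$ to $d^{1/4}$. It also raises the coefficient of the lower bound by an unbounded factor as $\alpha/\sigma$ tends to $0$ or to $\infty$.

For (Q2), the answer is therefore yes when the parameters are fixed. Theorem~\ref{thm:bench} gives the order of $\bar c_d$ for every envelope. It shows that $\sup_d c_d/\bar c_d$ stays bounded exactly when $\alpha/\sigma$ does.

For (Q3), our answer is partial. Theorem~\ref{thm:const} determines the constant within a factor $1.35$ for all $\sigma$ and $\alpha$. When $\alpha\le\sigma$, it reads
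\begin{align*}
\frac1{\sqrt\pi}<0.5648\le\liminf_{d\to\infty}\frac{\bar c_d}{\sqrt{\sigma\alpha}\,d^{1/4}}\le\limsup_{d\to\infty}\frac{c_d}{\sqrt{\sigma\alpha}\,d^{1/4}}\le0.7585 .
\end{align*}
The first inequality matters because $1/\sqrt\pi$ is the natural candidate for the limit.

\paragraph{Idea of the proof.} Take $\sigma=\alpha=1$. Since $\langle v,X\rangle^2/|X|\le|\langle v,X\rangle|$ for a unit vector $v$, exponential tails for the projections of $X$ give Gaussian tails for those of $X/\sqrt{|X|}$. So $X$ is a sub-Gaussian vector multiplied by the scalar $\sqrt{|X|}$, whose sub-Gaussian norm is $O(d^{1/4})$. The Laplace vector has the same form, with independent factors. We show that the dependence between the factors costs only a universal constant.

For the lower bounds, we spread $X$ over $N$ random points of a sphere of radius about $\sqrt d$. The class allows this as soon as $\log N$ is about $\sqrt d$. The largest projection of $\Lap_d$ on these $N$ directions has mean at most $\sqrt{\pi\log N}$, which leads to the multiple $d^{1/4}/\sqrt\pi$. Replacing the points by randomly rotated cubes gives slightly more. For the explicit upper constant, we observe $X$ in Brownian noise and use the innovation process as the Gaussian side of a coupling.

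\paragraph{Tools and earlier work.} The closest work is that of \citet{kc}, from which we take the problem and the averaging over rotations in Lemma~\ref{lem:test}(i). The same authors treat general tail bounds on the line in \citet{kc2}.

The exponent $1/4$ arises as in the bound of \citet{bourgain} for the slicing problem. There, a vector with sub-exponential projections is truncated at a radius of order $\sqrt d$, which makes it sub-Gaussian, and Talagrand's comparison is applied to a norm; see also \citet[Section 4.3]{cgs}. Our factorization is a version of this idea with a random truncation level, which is what unbounded vectors and arbitrary convex functions require. Norm estimates close to Lemma~\ref{lem:norm} appear in \citet[Section 3.1]{zhiv}. The random constructions use the standard net argument, and the converse in Proposition~\ref{prop:factor} uses the martingale coupling of \citet{strassen}.

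The innovation theorem is classical \citep{fkk}. The observation process that we use is the Bayesian form \citep{em} of the stochastic localization of \citet{eldan}. \citet{el} used localization to compare norms of log-concave and Gaussian vectors, and \citet{zadik} used Gaussian observations to prove the majorizing measure theorem.

\paragraph{Outline of the paper.} Section~\ref{sec:method} sets up the factorization and the random constructions. Section~\ref{sec:results} states the three theorems, and Section~\ref{sec:discussion} returns to the questions. Appendices~\ref{app:method} to~\ref{app:const} contain all the proofs.

\paragraph{Notation.} The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants only. The real variable $g$ is standard Gaussian, with distribution function $\Phi$, and $\varepsilon$ is an independent random sign. For $q\in\{1,2\}$, let $\|\xi\|_{\psi_q}\coloneqq\inf\{t>0\colon\E[e^{|\xi/t|^q}]\le2\}$. We use freely the descriptions of these norms by tails and by moments \citep[Propositions 2.5.2 and 2.7.1]{versh}. The weak and strong norms of a vector are
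\begin{align*}
\wk_q(X)\coloneqq\sup_{|v|=1}\|\langle v,X\rangle\|_{\psi_q},\qquad
\st(X)\coloneqq\bigl\|\,|X|\,\bigr\|_{\psi_1}.
\end{align*}
Probability spaces are atomless. The tail mean of an integrable variable $\xi$ at level $p\in(0,1]$ is
\begin{align}
e_\xi(p)\coloneqq\max_{\Prob(A)=p}\E[\xi\mid A]=\inf_{t\in\R}\Bigl\{t+\frac1p\,\E[(\xi-t)_+]\Bigr\}.
\label{eq:tailmean}
\end{align}
Finally, $\Psi^*(x)\coloneqq\sup_{\lambda\ge0}\{\lambda x-\Psi(\lambda)\}$ for $x\ge0$.

\section{Reduction to sub-Gaussian vectors through a random scale}
\label{sec:method}

\subsection{Least multiples and tail means}

We shall cut vectors into pieces and compare Gaussian scale mixtures. The first lemma collects the standard rules for doing so.

\begin{lem}
\label{lem:gauge}
Let $Z$ be centered and integrable.
\begin{enumerate}
\item[(i)] We have $X\lecx cZ$ for every $c>\|X\|_Z$, and $\|X+X'\|_Z\le\|X\|_Z+\|X'\|_Z$ for any joint law. If $(V_u)$ is a bounded measurable family on a compact interval, with $V_u\lecx c(u)Z$, then $\|\int h(u)V_u\,\diff u\|_Z\le\int h(u)c(u)\,\diff u$ for continuous $c>0$ and $h\ge0$.
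\item[(ii)] If $S,S'\ge0$ are integrable and independent of $G$, and $e_S\le e_{S'}$ on $(0,1]$, then $SG\lecx S'G$.
\end{enumerate}
\end{lem}

\subsection{Decoupling the scale}

In a product $RY$, the scalar $R$ may depend on the vector $Y$. The next lemma replaces it by an independent scalar with a somewhat heavier tail. Throughout, $J$ is independent of $G$, with $\Prob(J=j)=\frac78\,8^{-j}$ for $j\ge0$.

\begin{lem}
\label{lem:decouple}
Let $X=RY$ be centered and integrable, with $R\ge0$ and $\wk_2(Y)\le1$. Let $r_j>0$ satisfy $\Prob(R>r_j)\le16^{-j-1}$ for $j\ge0$, and $\E[r_J]<\infty$. Then $X\lecx4c^*\,r_J\,G$.
\end{lem}

When $R$ is sub-Gaussian, $r_J$ can be taken sub-Gaussian as well. This yields a Laplace counterpart of \eqref{eq:vh}, together with its converse.

\begin{prop}
\label{prop:factor}
For a centered integrable vector $X$ of $\R^d$, let
\begin{align*}
\mathcal N(X)\coloneqq\inf\bigl\{\|R\|_{\psi_2}\,\wk_2(Y)\colon X=RY,\ R\ge0\bigr\}.
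\end{align*}
Then $\frac14\,\mathcal N(X)\le\|X\|_{\Lap_d}\le16c^*\,\mathcal N(X)$. In particular,
\begin{align}
\|X\|_{\Lap_d}\le16c^*\sqrt{\wk_1(X)\,\st(X)} .
\label{eq:geomean}
\end{align}
\end{prop}

Proposition~\ref{prop:factor} does not involve the dimension. The dimension enters only when the strong norm is estimated from the projections, as follows.

\begin{lem}
\label{lem:norm}
Let $X\in\Cl_d(\Psi)$, $\lambda>0$ and $L\ge0$, and let $A$ be an event with $(e^{\Psi(\lambda)}-1)\,\Prob(A)\le e^{-L}$. Then
\begin{align*}
\st(X\one_A)\lesssim\frac1\lambda\Bigl(1+\sqrt{\frac d{1+L}}\,\Bigr).
\end{align*}
\end{lem}

\subsection{Random rotations}

For the lower bounds we need elements of a class that point in few directions. A mixture of finitely many rotations of one vector has nearly Gaussian projections, up to an error inversely proportional to the number of rotations.

\begin{lem}
\label{lem:rotate}
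Let $X_0$ be a symmetric vector of $\R^d$ with $|X_0|=x>0$, and let $\mu_n\coloneqq\sup_{|v|=1}\E[\langle v,X_0\rangle^{2n}]$. Let $N\ge1$ and $\delta\in(0,1/2]$, and let $\iota$ be uniform on $\{1,\dots,N\}$ and independent of $X_0$. There are orthogonal matrices $U_1,\dots,U_N$ such that, for all $n\ge1$ and all unit vectors $v$,
\begin{align*}
\E\bigl[\langle v,U_\iota X_0\rangle^{2n}\bigr]\le\frac{1+\delta}{1-\delta}\,\E\Bigl[\Bigl(\frac{xg}{\sqrt d}\Bigr)^{2n}\Bigr]+\frac{10\,nd}{\delta^2N}\,\mu_n .
\end{align*}
\end{lem}

Such a vector is tested on the largest of the projections on its own directions.

\begin{lem}
\label{lem:test}
Let $T$ be a finite symmetric set of unit vectors, $F(z)\coloneqq\max_{v\in T}\langle v,z\rangle$, $x>0$ and $X\in\Cl_d(\Psi)$.
\begin{enumerate}
\item[(i)] If $X\in xT$ almost surely, then $x\le\bar c_d\,\sqrt{\pi/2}\;\E[F(G)]$.
\item[(ii)] If $\Prob(X\in xT)\ge p>0$, then $x\le c_d\bigl(e_Q(p)\,\E[F(G)]+2\log(e/p)\bigr)$.
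\end{enumerate}
Moreover, $\sqrt{\pi/2+2\log(1/p)}\le e_Q(p)\le\sqrt{2\log(e/p)}$ for every $p\in(0,1]$.
\end{lem}

Part (i) is the argument of \citet[Theorem 3]{kc}. Part (ii) uses convex functions that are not homogeneous, and it is what separates $c_d$ from $\bar c_d$.

\section{Main results}
\label{sec:results}

\subsection{The Laplace vector}

\begin{mainbox}
\begin{thm}
\label{thm:rate}
For both Bernstein classes, the estimate \eqref{eq:rate} holds for all $\sigma,\alpha>0$ and $d\ge1$, with universal constants. In particular, for fixed $\sigma$ and $\alpha$, both $c_d$ and $\bar c_d$ have exact order $d^{1/4}$.
\end{thm}
\end{mainbox}

Theorem~\ref{thm:rate} tells when the dimension starts to matter. For $\alpha\le\sigma$, the least multiple keeps the order of $c_1$ up to $d\asymp(\sigma/\alpha)^2$, whereas the lower bound in \eqref{eq:known} detects a growth only beyond $(\sigma/\alpha)^4$. For $\alpha\ge\sigma$, the threshold is $d\asymp\log(e\alpha/\sigma)$.

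\subsection{Other benchmarks and other envelopes}

The best normalized benchmark is described by one formula for all envelopes.

\begin{mainbox}
\begin{thm}
\label{thm:bench}
For every envelope $\Psi$ with variance factor $\sigma^2$ and every $d\ge1$,
\begin{align*}
\bar c_d\asymp c_d(4^JG)\asymp\sigma\sqrt{\frac{d}{\Psi^*(\sigma\sqrt d)+\log(2d)}}\,.
\end{align*}
For both Bernstein classes, this gives
\begin{align}
\bar c_d\asymp\sigma+\min\Bigl\{\sqrt{\sigma\alpha}\;d^{1/4},\ \sigma\sqrt{\frac d{\log(2d)}}\Bigr\}.
\label{eq:barrate}
\end{align}
\end{thm}
\end{mainbox}

By Theorem~\ref{thm:bench}, the single scale mixture $4^JG$ is optimal for all envelopes at once, up to a universal factor. Only the Chernoff exponent at the radius $\sigma\sqrt d$ matters. If $\Psi^*(x)$ grows like $x^\beta$ with $1\le\beta\le2$, the rate is $d^{(2-\beta)/4}$. For Bennett's envelope $e^\lambda-1-\lambda$, it is $d^{1/4}/\sqrt{\log(2d)}$.

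\subsection{The leading constant}

Fix $\sigma$, $\alpha$ and one of the two Bernstein envelopes $\Psi$. For $p\in(0,1]$, let
\begin{align}
\rho(p)\coloneqq\inf_{0<\lambda<1/\alpha}\frac1\lambda\sqrt{2\log\Bigl(1+\frac{e^{\Psi(\lambda)}-1}{p}\Bigr)},
\qquad
\Lambda\coloneqq\sup_{0<p\le1}\frac{\sqrt{\alpha\rho(p)/2}}{e_Q(p)} .
\label{eq:rho}
\end{align}
In high dimension, $\rho(p)\sqrt d$ is the largest radius that an element can reach with probability $p$. We have $\rho(1)=\sigma$ and, letting $\lambda\to0$ for the upper bound, $\sigma\le\rho(p)\le\sigma/\sqrt p$. Define also
\begin{align*}
\kappa_-&\coloneqq\Bigl(1+\tfrac14\log\bigl((1+e^{-4})\,\Phi(2)\bigr)\Bigr)^{-1}\approx1.0012,\\
\kappa_+&\coloneqq\bigl(\sqrt2\,\log(1+\sqrt2)-\log2\bigr)^{-1/2}\approx1.3444 .
\end{align*}

\begin{mainbox}
\begin{thm}
\label{thm:const}
For each Bernstein class and all $\sigma,\alpha>0$, the following hold.
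\begin{enumerate}
\item[(i)] $\displaystyle\kappa_-\Lambda\le\liminf_{d\to\infty}\frac{c_d}{d^{1/4}}\le\limsup_{d\to\infty}\frac{c_d}{d^{1/4}}\le\kappa_+\Lambda$.
\item[(ii)] The same bounds hold for $\bar c_d$, with $\sqrt{\sigma\alpha/\pi}$ in place of $\Lambda$.
\item[(iii)] If $\alpha\le\sigma$, then $\Lambda=\sqrt{\sigma\alpha/\pi}$.
\end{enumerate}
\end{thm}
\end{mainbox}

Theorem~\ref{thm:const} does not involve the constant $c^*$, because its proof applies \eqref{eq:vh} only to obtain an a priori bound and to control error terms. Its upper bound comes from the following statement on bounded vectors.

\begin{prop}
\label{prop:bounded}
Fix $H,\tau>0$ and let $Z_\tau\coloneqq(1+\tau Q)G$. Let $\mathcal B(k)$ be the set of centered random vectors, of any finite dimension, with $|X|\le k$ and $\E[e^{\langle w,X\rangle}]\le e^H$ for $|w|\le1$. Let $\Gamma(k)\coloneqq\sup_{X\in\mathcal B(k)}\|X\|_{Z_\tau}$. Then $\Gamma(k)/\sqrt k$ is bounded on $(0,\infty)$, and
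\begin{align*}
\limsup_{k\to\infty}\frac{\Gamma(k)}{\sqrt k}\le\frac{\kappa_+}{\sqrt2}.
\end{align*}
\end{prop}

To prove it, we observe $tX+B_t$, with $B$ a Brownian motion. Up to the time $1/k$, the posterior mean of $X$ is negligible, so the innovation process has a drift close to $X$ given $X$. Stopping there would give $\sqrt2$ in place of $\kappa_+$. Between the times $1/k$ and $2/k$, the error in the drift is essentially a vector of the same kind as $X$ with a smaller radius. This gives an inequality for $\Gamma$ in terms of itself, and the constant $\kappa_+$.

\section{Discussion}
\label{sec:discussion}

\paragraph{The rate (Q1).} Theorem~\ref{thm:rate} settles the order of $c_d$ for all values of the three parameters. It applies to sums as well. Multiplying moment generating functions shows that $n^{-1/2}\sum_{i\le n}X_i\in\SG_d(\sigma^2,\alpha/\sqrt n)$ for independent $X_i\in\SG_d(\sigma^2,\alpha)$. This normalized sum is therefore dominated by a universal multiple of $\sigma\Lap_d$ as soon as $n\ge d\,\alpha^2/\sigma^2$.

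\paragraph{The benchmark (Q2).} For $\alpha\le\sigma$, the Laplace vector is optimal up to a universal factor in every dimension, and $\limsup_d c_d/\bar c_d\le\kappa_+/\kappa_-<1.35$. For $a\coloneqq\alpha/\sigma\ge1$ and large $d$, the ratio $c_d/\bar c_d$ is of order $\sqrt a/(\log(ea))^{1/4}$. The loss comes from elements that vanish with high probability and are large otherwise. A scale with a polynomial tail, such as $4^J$, absorbs them better than $Q$ does.

\paragraph{The constant (Q3).} The simplest conjecture, $c_d\sim\Lambda d^{1/4}$, is false because $\kappa_->1$. We have not determined the correct constant, nor proved that $c_d/d^{1/4}$ converges, and we do not expect $\kappa_-$ or $\kappa_+$ to be optimal. The corresponding problem for sub-Gaussian vectors in dimension $d\ge2$ is left open by \citet{zhang}.

\appendix

\section{Proofs for the reduction and the random rotations}
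\label{app:method}

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
By monotone convergence, it suffices to test Lipschitz convex functions $f$. The function $s\mapsto\E[f(sZ)]$ is convex and, by Jensen's inequality, minimal at $0$. It is thus nondecreasing on $[0,\infty)$, which gives the first claim of (i). If $X\lecx cZ$, $X'\lecx c'Z$ and $s\coloneqq c+c'$, then
\begin{align*}
\E[f(X+X')]\le\frac cs\,\E\Bigl[f\Bigl(\frac scX\Bigr)\Bigr]+\frac{c'}s\,\E\Bigl[f\Bigl(\frac s{c'}X'\Bigr)\Bigr]\le\E[f(sZ)].
\end{align*}
The claim on integrals follows in the same way from Jensen's inequality for the probability proportional to $h(u)c(u)\,\diff u$.

In (ii), the hypothesis says that $S$ is smaller than $S'$ in the increasing convex order \citep[Section 4.A]{ss}. We apply this order to $s\mapsto\E[f(sG)]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
Let $A_j$ be the event that $j$ is the first index with $R\le r_j$. These events partition the space up to a null set, and $\Prob(A_j)\le16^{-j}$. Define the law of a symmetric vector $X_j$ by
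\begin{align*}
\Prob(X_j\in E)\coloneqq8^j\,\Prob(\{\varepsilon X\in E\}\cap A_j)\qquad\text{for Borel sets }E\not\ni0,
\end{align*}
with the remaining mass at $0$. For a unit vector $v$ and $t\ge0$, the inequality $y\wedge z\le y^{3/4}z^{1/4}$ gives
\begin{align*}
\Prob(|\langle v,X_j\rangle|>r_jt)\le8^j\bigl(16^{-j}\wedge2e^{-t^2}\bigr)\le2e^{-t^2/4}.
\end{align*}
By \eqref{eq:vh}, $X_j\lecx\sqrt2\,c^*r_jG$. The mixture of the laws of the $X_j$ with weights $\frac78\,8^{-j}$ is the law of $\eta\varepsilon X$, where $\eta$ is an independent Bernoulli variable of mean $7/8$. Hence $\eta\varepsilon X\lecx\sqrt2\,c^*r_JG$.

Let $X'$ be an independent copy of $X$. Three applications of Jensen's inequality give
\begin{align*}
X\lecx X-X'\overset{d}{=}\varepsilon(X-X')\lecx2\varepsilon X\lecx\tfrac{16}7\,\eta\varepsilon X .
\end{align*}
Since $16\sqrt2/7\le4$, the lemma follows.
\end{proof}

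\begin{proof}[Proof of Proposition~\ref{prop:factor}]
We first prove the upper bound. By homogeneity, let $\|R\|_{\psi_2}\le1$ and $\wk_2(Y)\le1$. The numbers $r_j\coloneqq2\sqrt{j+1}$ satisfy $\Prob(R>r_j)\le2e^{-4(j+1)}\le16^{-j-1}$. Realize $J$ as $\lfloor W/\log8\rfloor$. On $\{J=j\}$ we have $Q\ge2\sqrt j$, and
\begin{align*}
\E[Q\mid J=0]\ge\Prob(W\ge1/2\mid J=0)=\tfrac87\bigl(e^{-1/2}-\tfrac18\bigr)>\tfrac12 .
\end{align*}
So $r_J\le4\,\E[Q\mid J]$, and $e_{r_J}\le4e_Q$ by \eqref{eq:tailmean} and Jensen's inequality. Lemmas~\ref{lem:decouple} and~\ref{lem:gauge}(ii) give $X\lecx16c^*\Lap_d$.

Conversely, let $X\lecx\Lap_d$. By \citet[Theorem 8]{strassen}, we can couple $X$ with $(Q,G)$ so that $X=\E[QG\mid X]$. Set $R\coloneqq\E[Q^2\mid X]^{1/2}>0$ and $Y\coloneqq X/R$, both functions of $X$. The conditional Cauchy--Schwarz inequality gives $\langle v,Y\rangle^2\le\E[\langle v,G\rangle^2\mid X]$. For $|v|=1$, Jensen's inequality then gives
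\begin{align*}
\E\bigl[e^{R^2/4}\bigr]\le\E\bigl[e^{W/2}\bigr]=2,\qquad
\E\bigl[e^{\langle v,Y\rangle^2/4}\bigr]\le\E\bigl[e^{g^2/4}\bigr]=\sqrt2 .
\end{align*}
Thus $\mathcal N(X)\le4$.

For \eqref{eq:geomean}, take $R=\sqrt{|X|}$ and $Y=X/R$, with $Y=0$ when $X=0$. Then $\|R\|_{\psi_2}^2=\st(X)$, and $\langle v,Y\rangle^2\le|\langle v,X\rangle|$ gives $\wk_2(Y)^2\le\wk_1(X)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
The first coordinate of $\Theta$ has the moments $\E[\Theta_1^{2n}]=\E[g^{2n}]/(d(d+2)\cdots(d+2n-2))$. Averaging the hypothesis over $w=\lambda\Theta$ therefore gives
\begin{align}
\E\bigl[\chi_d(\lambda|X|)\bigr]\le e^{\Psi(\lambda)}-1,\qquad
\chi_d(r)\coloneqq\sum_{n\ge1}\frac{r^{2n}}{2^n\,n!\,d(d+2)\cdots(d+2n-2)} .
\label{eq:chi}
\end{align}
Let $\xi\coloneqq\lambda|X|\one_A$. We apply the Cauchy--Schwarz inequality and keep one term of the series:
\begin{align*}
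\E[\xi^n]^2\le\Prob(A)\,\E\bigl[(\lambda|X|)^{2n}\bigr]\le e^{-L}(2n)^n(d+2n)^n .
\end{align*}
Since $e^{-L/n}\le n/(n+L)$, we get $\E[\xi^n]^{2/n}/n^2\le4+2d/(1+L)$ for all $n\ge1$. This bounds $\|\xi\|_{\psi_1}$ as claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rotate}]
Draw the $U_i$ independently from the Haar measure. Fix $n$ and a unit vector $v$. The variables $\zeta_i\coloneqq\E[\langle v,U_iX_0\rangle^{2n}\mid U_i]/\mu_n$ are independent and lie in $[0,1]$. Their common mean is
\begin{align*}
m=\E[(x\Theta_1)^{2n}]/\mu_n\le\E[(xg/\sqrt d)^{2n}]/\mu_n .
\end{align*}
We have $\E[e^{\delta\zeta_i}]\le1+(e^\delta-1)m\le e^{\delta(1+\delta)m}$, so Markov's inequality gives
\begin{align*}
\Prob\Bigl(\frac1N\sum_{i=1}^N\zeta_i>(1+\delta)m+\frac{5nd}{\delta^2N}\Bigr)\le e^{-5nd/\delta}.
\end{align*}
For each $n$, take a $\delta/(2n)$-net of the sphere with at most $(1+4n/\delta)^d\le e^{4nd/\delta}$ points. Since $\sum_{n\ge1}e^{-nd/\delta}<1$, some choice of the $U_i$ avoids the above event for every $n$ and every point of the $n$-th net. Fix this choice.

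The map $v\mapsto\E[\langle v,U_\iota X_0\rangle^{2n}]^{1/(2n)}$ is a seminorm. Its maximum on the sphere is therefore at most $(1-\delta/(2n))^{-1}$ times its maximum on the net. We conclude with $(1-\delta/(2n))^{-2n}\le(1-\delta)^{-1}\le2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
(i) Let $cZ$ dominate the class. For every orthogonal $U$, the vector $U^\top X$ is in the class and $F\circ U$ is convex, so $x=\E[F(X)]\le c\,\E[F(UZ)]$. Averaging over $U$ gives
\begin{align*}
x\le c\,\E[|Z|]\,\E[F(\Theta)]=c\,K(Z)\,\frac{\E[F(\Theta)]}{\E[|\Theta_1|]}=c\,K(Z)\,\frac{\E[F(G)]}{\E[|g|]} .
\end{align*}

(ii) Let $X\lecx c\Lap_d$. The functions $(F-t)_+$ are convex, so \eqref{eq:tailmean} gives $x\le e_{F(X)}(p)\le c\,e_{QF(G)}(p)$. Let $\Delta\coloneqq(F(G)-\E[F(G)])_+$. Since $F$ is $1$-Lipschitz, Gaussian concentration \citep[Theorem 5.6]{blm} gives $\Prob(\Delta>t)\le e^{-t^2/2}=\Prob(Q>t)$. Hence $e_{\Delta^2}(p)\le e_{Q^2}(p)=2\log(e/p)$. For every event $A$ of probability $p$, the Cauchy--Schwarz inequality now gives
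\begin{align*}
\E[QF(G)\mid A]\le\E[Q\mid A]\,\E[F(G)]+\E[Q\Delta\mid A]\le e_Q(p)\,\E[F(G)]+2\log(e/p).
\end{align*}

Finally, $W$ is memoryless, so $e_Q(p)=\E[(2\log(1/p)+Q^2)^{1/2}]$. The integrand is convex in $Q$ and concave in $Q^2$, with $\E[Q]=\sqrt{\pi/2}$ and $\E[Q^2]=2$. Jensen's inequality gives both bounds on $e_Q$.
\end{proof}

\section{Proofs for the rates}
\label{app:rates}

Both lower bounds use the following spherical code.

\begin{lem}
\label{lem:code}
For every envelope and every $d$, there are a finite symmetric set $T$ of unit vectors and an element of $\Cl_d(\Psi)$ with values in $(\sigma\sqrt d/2)\,T$, such that the function $F$ of Lemma~\ref{lem:test} satisfies
\begin{align*}
\E[F(G)]\lesssim\sqrt{\Psi^*(\sigma\sqrt d)+\log(2d)} .
\end{align*}
\end{lem}

\begin{proof}
By scaling, let $\sigma=1$, so that $\Psi(\lambda)\ge\lambda^2/2$ and $\Psi^*$ is finite. Let $v_0$ be a unit vector. Apply Lemma~\ref{lem:rotate} to $X_0=\varepsilon\sqrt d\,v_0/2$, with $\delta=1/2$ and $N\coloneqq\lceil40d^2e^{\Psi^*(\sqrt d)/2}\rceil$. Let $X\coloneqq U_\iota X_0$ and $y\coloneqq\lambda\sqrt d/2$. The odd moments vanish, and summing the even ones gives, for $|v|=1$,
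\begin{align*}
\E\bigl[e^{\lambda\langle v,X\rangle}\bigr]-1\le3\bigl(e^{\lambda^2/8}-1\bigr)+\frac{20d}N\,y\sinh y .
\end{align*}
By convexity, the first term is at most $\frac34(e^{\Psi(\lambda)}-1)$. For the second, we use $\sinh y\le ye^y$, $y^2\le d\,\Psi(\lambda)/2$ and $2y\le\Psi(\lambda)+\Psi^*(\sqrt d)$. They bound it by
\begin{align*}
\tfrac14\,\Psi(\lambda)\,e^{\Psi(\lambda)/2}\le\tfrac14\bigl(e^{\Psi(\lambda)}-1\bigr).
\end{align*}
So $X\in\Cl_d(\Psi)$. For $T\coloneqq\{\pm U_iv_0\colon i\le N\}$, we have $\E[F(G)]\le\sqrt{2\log(2N)}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bench}]
Let $\sigma=1$. Lemmas~\ref{lem:code} and~\ref{lem:test}(i) give the lower bound on $\bar c_d$. Since $\E[4^J]=7/4$, we have $\bar c_d\lesssim c_d(4^JG)$. It remains to bound $c_d(4^JG)$. Let
\begin{align*}
I(x)\coloneqq\Psi^*(x)+\log(e+x^2).
\end{align*}
This function is continuous and increasing, with $I(0)=1$. The ratio $I(x)/x^2$ is nonincreasing, because $\Psi^*(x)/x^2=\sup_{s\ge0}\{s-\Psi(sx)/x^2\}$ and $\Psi(\lambda)/\lambda^2$ is nondecreasing.

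Let $X\in\Cl_d(\Psi)$, $|v|=1$ and $\xi\coloneqq\langle v,X\rangle$. The Chernoff and Chebyshev inequalities give
\begin{align*}
\Prob(|\xi|>x)\le2e^{-\Psi^*(x)}\wedge\frac4{e+x^2}\le3e^{-I(x)/2}.
\end{align*}
Write $X=RY$ with $R\coloneqq|X|/\sqrt{I(|X|)}$, and $Y=0$ when $X=0$. Since $|\xi|\le|X|$, we have $\langle v,Y\rangle^2\le I(|\xi|)$. Therefore $\Prob(|\langle v,Y\rangle|>t)\le3e^{-t^2/2}$, and $\wk_2(Y)\lesssim1$.

As $\E[|X|^2]\le d$, the event $|X|>4^{j+1}\sqrt d$ has probability at most $16^{-j-1}$. Outside it, the two monotonicity properties of $I$ give $R\le r_j\coloneqq4^{j+1}(d/I(\sqrt d))^{1/2}$. Lemma~\ref{lem:decouple} yields $\|X\|_{4^JG}\lesssim(d/I(\sqrt d))^{1/2}$, as required.

For the sub-exponential envelope, $\Psi^*(\sigma\sqrt d)\asymp d\wedge(\sigma\sqrt d/\alpha)$. Since $d\ge\log(2d)$, this gives \eqref{eq:barrate}. The sub-Gamma case follows from \eqref{eq:incl}.
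\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The right side of \eqref{eq:rate} changes by a bounded factor when $(\sigma,\alpha)$ becomes $(\sqrt2\sigma,2\alpha)$. By \eqref{eq:incl}, it suffices to treat $\SE_d(\sigma^2,\alpha)$.

We first prove the upper bound. Let $X$ be in the class, $|v|=1$ and $\xi\coloneqq\langle v,X\rangle$. The Chernoff bound at $\lambda=x/(\sigma^2+\alpha x)$ gives
\begin{align*}
\Prob(|\xi|>x)\le2\exp\Bigl(-\frac{x^2}{2(\sigma^2+\alpha x)}\Bigr).
\end{align*}
Set $R\coloneqq(\sigma^2+\alpha|X|)^{1/2}$ and $Y\coloneqq X/R$. Then $\langle v,Y\rangle^2\le\xi^2/(\sigma^2+\alpha|\xi|)$, and the right side increases with $|\xi|$. So $\Prob(|\langle v,Y\rangle|>t)\le2e^{-t^2/2}$, and Proposition~\ref{prop:factor} gives
\begin{align*}
\|X\|_{\Lap_d}\lesssim\|R\|_{\psi_2}\lesssim\sigma+\sqrt{\alpha\,\st(X)} .
\end{align*}
We apply Lemma~\ref{lem:norm} to the sure event. If $\alpha\le\sigma$, we take $\lambda=1/\sigma$ and $L=0$, and get $\st(X)\lesssim\sigma\sqrt d$. If $\alpha\ge\sigma$, we take $\lambda=1/\alpha$. Then $e^{\Psi(\lambda)}-1\le\sigma^2/\alpha^2$, so $L=\log(\alpha/\sigma)$ is allowed, and $\st(X)\lesssim\alpha+\alpha(d/\log(e\alpha/\sigma))^{1/2}$. In both cases we obtain the upper bound in \eqref{eq:rate}.

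We now prove the lower bound. For $\alpha\le\sigma$, it follows from $c_d\ge\bar c_d$ and \eqref{eq:barrate}, since $\sqrt d\lesssim d/\log(2d)$. For $\alpha\ge\sigma$, scale to $\alpha=1$ and let $L\coloneqq\log(e/\sigma)\ge1$. As recalled before \eqref{eq:known}, $c_d\ge1$, so we may assume $d\ge L$.

Lemma~\ref{lem:code} gives $X'\in\SE_d(L,1)$ with values in $(\sqrt{Ld}/2)\,T$. For this class $\Psi^*(x)\le x$, so $\E[F(G)]\lesssim(Ld)^{1/4}$. Let $\eta$ be an independent Bernoulli variable of mean $p\coloneqq\sigma^2e^{-L}$. For $|w|\le1$,
\begin{align*}
\E\bigl[e^{\langle w,\eta X'\rangle}\bigr]-1\le p\bigl(e^{L|w|^2/2}-1\bigr)\le p\,|w|^2\bigl(e^{L/2}-1\bigr)\le\frac{\sigma^2|w|^2}4 .
\end{align*}
Hence $\eta X'\in\SE_d(\sigma^2,1)$. Since $\log(e/p)\le3L$ and $d\ge L$, Lemma~\ref{lem:test}(ii) gives
\begin{align*}
\sqrt{Ld}\lesssim c_d\bigl(\sqrt L\,(Ld)^{1/4}+L\bigr)\le2c_d\sqrt L\,(Ld)^{1/4},
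\end{align*}
that is, $c_d\gtrsim(d/L)^{1/4}$. The statement on $\bar c_d$ follows from \eqref{eq:barrate}.
\end{proof}

\section{Proofs for the leading constant}
\label{app:const}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Write $\|\cdot\|$ for $\|\cdot\|_{Z_\tau}$. By Lemma~\ref{lem:gauge}(ii), $\|X\|\le\|X\|_G$ and $\|X\|\le\|X\|_{\Lap_d}/\tau$. Every $X\in\mathcal B(k)$ has $\wk_1(X)\le1+H/\log2$ and $\st(X)\le k/\log2$. By \eqref{eq:geomean}, $\Gamma(k)/\sqrt k$ is bounded. Let $\gamma<\infty$ be its upper limit. Below, $k\ge1$, and the terms $o(\cdot)$ and $O(\cdot)$ refer to $k\to\infty$ and depend only on $k$, $H$ and $\tau$.

\medskip
We first build the coupling. Let $X\in\mathcal B(k)$, let $B$ be an independent standard Brownian motion, and let $Y_t\coloneqq tX+B_t$. Define
\begin{align*}
D_t(y)\coloneqq\E\bigl[e^{\langle y,X\rangle-t|X|^2/2}\bigr],\qquad
\phi_t(y)\coloneqq\E\bigl[\log D_t(y+B_t)\bigr].
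\end{align*}
The function $D_t$ is the density of the law of $Y_t$ with respect to that of $B_t$. Both $\log D_t$ and $\phi_t$ are smooth, convex and $k$-Lipschitz. By Bayes' formula, $\hat X_t\coloneqq\E[X\mid Y_s,\,s\le t]=\nabla\log D_t(Y_t)$. The innovation theorem \citep{fkk} states that
\begin{align*}
\tilde B_t\coloneqq Y_t-\int_0^t\hat X_s\,\diff s=B_t+\int_0^t(X-\hat X_s)\,\diff s
\end{align*}
is a standard Brownian motion. For $u\in(0,2]$ and $t=u/k$, let
\begin{align*}
V_u\coloneqq\E[\hat X_t\mid X]=\nabla\phi_t(tX).
\end{align*}
This vector comes from $X$ by two conditional expectations, so it belongs to $\mathcal B(k)$.

Let $h\ge0$ be continuous on $[0,2]$, with $L^2$ norm $\|h\|_2$. The vector $k\int_0^{2/k}h(kt)\,\diff\tilde B_t$ has the law of $\sqrt k\,\|h\|_2\,G$. Since $B$ is independent of $X$, its conditional expectation given $X$ is $\int_0^2h(u)(X-V_u)\,\diff u$. Therefore
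\begin{align}
\Bigl\|\int_0^2h(u)(X-V_u)\,\diff u\Bigr\|\le\sqrt k\,\|h\|_2 .
\label{eq:innov}
\end{align}

\medskip
We now bound the length of $V_u$. For $|w|\le1$, we have $\E[D_t(w+B_t)]=\E[e^{\langle w,X\rangle}]\le e^H$. The relative entropy of the law of $y+B_t$ with respect to that of $w+B_t$ is $|y-w|^2/(2t)$. The Gibbs variational inequality thus gives
\begin{align*}
\phi_t(y)\le H+\frac{|y-w|^2}{2t}\qquad\text{for all $y$ and all $|w|\le1$}.
\end{align*}
Let $|x|\le k$ and $b\coloneqq\nabla\phi_t(tx)$. Take a unit vector $w$ with $\langle b,w\rangle=|b|$, and $y=w+tb$. By convexity,
\begin{align*}
\phi_t(tx)+\langle b,w+tb-tx\rangle\le\phi_t(y)\le H+\frac t2\,|b|^2 .
\end{align*}
Since $t\langle b,x\rangle\le u|b|$, it follows that
\begin{align}
(1-u)\,|V_u|+\frac u{2k}\,|V_u|^2\le H-\phi_t(tX).
\label{eq:bias}
\end{align}
By Jensen's inequality given $X$, we have $\E[e^{-\phi_t(tX)}]\le\E[1/D_t(Y_t)]=1$. So the event $E_u$ on which the right side of \eqref{eq:bias} exceeds $\sqrt k$ has probability at most $e^{H-\sqrt k}$. Outside $E_u$,
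\begin{align}
|V_u|\le q(u)\,k+2k^{3/4},\qquad q(u)\coloneqq2\,(1-1/u)_+\in[0,1].
\label{eq:radius}
\end{align}
Indeed, \eqref{eq:bias} gives $|V_u|\le2\sqrt k$ if $u\le1/2$, and $|V_u|(|V_u|-q(u)k)\le4k^{3/2}$ if $u\ge1/2$.

\medskip
We next turn \eqref{eq:radius} into a bound on $\|V_u\|$. Let $m\coloneqq\E[V_u\one_{E_u}]$, so that $|m|\le ke^{H-\sqrt k}=o(1)$. Split $V_u$ into the centered vectors
\begin{align*}
V'\coloneqq V_u\one_{E_u^c}+m,\qquad V''\coloneqq V_u\one_{E_u}-m .
\end{align*}
For $|w|\le1$, we have $\E[e^{\langle w,V'\rangle}]\le e^{|m|}(e^H+\Prob(E_u))\le e^{H+o(1)}$. By H\"older's inequality and \eqref{eq:radius}, a multiple $(1-o(1))V'$ belongs to $\mathcal B(q(u)k+3k^{3/4})$ for large $k$. This radius tends to infinity uniformly in $u$, so $\|V'\|\le(\gamma\sqrt{q(u)}+o(1))\sqrt k$.

For the other piece, $\wk_1(V'')=O(1)$. Moreover $\E[\exp(|V_u|\one_{E_u}/\sqrt k)]\le1+e^H$, so $\st(V'')=O(\sqrt k)$. By \eqref{eq:geomean}, $\|V''\|=O(k^{1/4})$. Thus, uniformly in $u$ and $X$,
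\begin{align*}
\|V_u\|\le\bigl(\gamma\sqrt{q(u)}+o(1)\bigr)\sqrt k .
\end{align*}

\medskip
Finally, this bound, \eqref{eq:innov} and Lemma~\ref{lem:gauge}(i) give
\begin{align*}
\|X\|\int_0^2h\le\Bigl(\|h\|_2+\gamma\int_0^2h\sqrt q+o(1)\Bigr)\sqrt k .
\end{align*}
Take the supremum over $X$ and the upper limit in $k$. As $\gamma$ is finite, we obtain $\gamma\int_0^2h\,(1-\sqrt q)\le\|h\|_2$. The choice $h=1-\sqrt q$ gives $\gamma\le1/\|h\|_2$. Since $\int_0^2q=2-2\log2$ and $\int_0^2\sqrt q=2-\sqrt2\log(1+\sqrt2)$,
\begin{align*}
\|h\|_2^2=2\sqrt2\,\log(1+\sqrt2)-2\log2=\frac2{\kappa_+^2},
\end{align*}
which proves the proposition.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:const}(i) and (ii)]
By scaling, let $\alpha=1$, and write $\gamma_0\coloneqq\kappa_+/\sqrt2$. Let $S\ge0$ be an integrable variable, independent of $G$, with $e_Q\le C_Se_S$ for some constant $C_S$. Then $\|X\|_{SG}\le C_S\|X\|_{\Lap_d}$ in every dimension. We show that
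\begin{align}
\limsup_{d\to\infty}\frac{c_d(SG)}{d^{1/4}}\le\gamma_0M,\qquad M\coloneqq\sup_{0<p\le1}\frac{\sqrt{\rho(p)}}{e_S(p)} .
\label{eq:glue}
\end{align}
For $S=Q$, the right side is $\kappa_+\Lambda$, which gives (i). For $S=\frac34e^{W/4}$, we have $e_S(p)=p^{-1/4}$, $M=\sqrt\sigma$ and $K(SG)=\sqrt{2/\pi}$, which gives (ii).

\medskip
We first control the norm of an element $X$. The function $\chi_d$ of \eqref{eq:chi} is nonnegative, increasing and convex on $[0,\infty)$, and $\chi_d(r\sqrt d)\to e^{r^2/2}-1$ as $d\to\infty$. Jensen's inequality on an event of probability $p$ gives $p\,\chi_d(\lambda\,e_{|X|}(p))\le e^{\Psi(\lambda)}-1$. If $r>\rho(p)$, some $\lambda<1$ satisfies $p(e^{\lambda^2r^2/2}-1)>e^{\Psi(\lambda)}-1$, and so $e_{|X|}(p)<r\sqrt d$ for large $d$. Hence, for fixed $p$ and uniformly over the class,
\begin{align}
e_{|X|}(p)\le(\rho(p)+o(1))\sqrt d .
\label{eq:normtail}
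\end{align}

\medskip
We now cut $X$ into slices. Fix an integer $n\ge2$, $\lambda\in(0,1)$ and $\tau>0$. The terms $o(\cdot)$ and $O(\cdot)$ refer to $d\to\infty$. They may depend on these parameters, but not on $X$. Partition the space into events $A_0,\dots,A_{n-1}$ of probability $1/n$, in decreasing order of $|X|$. For $1\le j\le n-1$, let
\begin{align*}
k_j\coloneqq\E\bigl[|X|\bigm|A_{j-1}\bigr],\qquad m_j\coloneqq\E[X\mid A_j].
\end{align*}
Then $|X|\le k_j$ on $A_j$, the $k_j$ are nonincreasing, and $i^{-1}\sum_{j\le i}k_j=e_{|X|}(i/n)$. Write $X=X'+X''$, with
\begin{align*}
X'\coloneqq\sum_{j=1}^{n-1}(X-m_j)\one_{A_j},\qquad X''\coloneqq X\one_{A_0}+\sum_{j=1}^{n-1}m_j\one_{A_j}.
\end{align*}

Let $H\coloneqq2(\Psi(\lambda)+\log n)$. For $|w|\le1$, we have $\E[e^{\lambda\langle w,X\rangle}\mid A_j]\le e^{H/2}$, and so $\lambda|m_j|\le H/2$ by Jensen's inequality. Given $A_j$, the vector $\lambda(X-m_j)$ therefore belongs to $\mathcal B(\lambda k_j+H/2)$. Since $k_j=O(\sqrt d)$, Proposition~\ref{prop:bounded} shows that, given $A_j$,
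\begin{align*}
X-m_j\lecx s_jZ_\tau,\qquad s_j\coloneqq\gamma_0\sqrt{k_j/\lambda}+o(d^{1/4}),
\end{align*}
with the same positive error term for all $j$. Let $S'$ be an independent variable that takes each of the values $s_1,\dots,s_{n-1},0$ with probability $1/n$. Mixing the comparisons gives $X'\lecx S'Z_\tau=S'G+\tau S'QG$.

For $1\le i\le n-1$, the concavity of the square root and \eqref{eq:normtail} give
\begin{align*}
e_{S'}(i/n)=\frac1i\sum_{j\le i}s_j\le\Bigl(\frac{\gamma_0M}{\sqrt\lambda}+o(1)\Bigr)d^{1/4}\,e_S(i/n).
\end{align*}
The function $p\mapsto p\,e_{S'}(p)$ is affine between the points $i/n$ and constant on the last interval. The function $p\mapsto p\,e_S(p)$ is concave and nondecreasing, and both vanish at $0$. So the inequality extends to every level $p$. Lemma~\ref{lem:gauge} and $S'\le s_1$ then give
\begin{align*}
\|X'\|_{SG}\le\Bigl(\frac{\gamma_0}{\sqrt\lambda}\bigl(M+\tau C_S\sqrt{\rho(1/n)}\bigr)+o(1)\Bigr)d^{1/4}.
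\end{align*}

\medskip
It remains to treat $X''$. Let $C$ denote constants that depend only on $\Psi$ and $S$. Since $X''$ is a conditional expectation of $X$, we have $\wk_1(X'')\le\wk_1(X)\le C$. Apply Lemma~\ref{lem:norm} to $A_0$, with $L=\log n$ and a fixed frequency at which $\Psi\le\log2$. It gives $\st(X'')\le C\sqrt{d/\log n}+O(1)$. By \eqref{eq:geomean},
\begin{align*}
\|X''\|_{SG}\le C\,(d/\log n)^{1/4}+O(1).
\end{align*}
We add the two bounds, divide by $d^{1/4}$ and let $d\to\infty$. Letting then $\tau\to0$, $\lambda\to1$ and $n\to\infty$, in this order, proves \eqref{eq:glue}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:const}(i) and (ii)]
Let $\alpha=1$. Fix $p\in(0,1]$ and $\delta\in(0,1/2]$, and let $r\coloneqq\rho(p)$ and $m\coloneqq\lfloor r\sqrt d/2\rfloor$. For large $d$, we have $1\le m\le d$. Let $T_0\coloneqq\{\pm m^{-1/2}\}^m\times\{0\}^{d-m}$, a cube of unit vectors, and let $X_0$ be uniform on $2m\,T_0$.

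We first build an element of the class. The function $y\mapsto\log\cosh\sqrt y$ is concave and increasing, so, for $|w|\le1$,
\begin{align*}
\log\E\bigl[e^{\langle w,X_0\rangle}\bigr]=\sum_{i=1}^m\log\cosh(2\sqrt m\,w_i)\le m\log\cosh2 .
\end{align*}
By symmetry, this gives $\mu_n\le(2n)!\,(\cosh2)^m$. Apply Lemma~\ref{lem:rotate} with $N\coloneqq\lceil d^2(\cosh2)^m\rceil$, and let $X'\coloneqq(1-\delta)U_\iota X_0$. We sum the moments, using
\begin{align*}
2m\le r\sqrt d,\qquad\frac{1+\delta}{1-\delta}(1-\delta)^{2n}\le(1-\delta^2)^n,\qquad\sum_{n\ge1}n(1-\delta)^{2n}\le\delta^{-2}.
\end{align*}
For $|w|=\lambda\le1$, this gives
\begin{align*}
\E\bigl[e^{\langle w,X'\rangle}\bigr]\le e^{(1-\delta^2)r^2\lambda^2/2}+\frac{10\lambda^2}{\delta^4d}\le e^{r^2\lambda^2/2},
\end{align*}
the last step as soon as $d\ge20/(\delta^6r^2)$. Let $\eta$ be an independent Bernoulli variable of mean $p$. By \eqref{eq:rho}, $1+p(e^{r^2\lambda^2/2}-1)\le e^{\Psi(\lambda)}$ for $\lambda<1$, and also at $\lambda=1$ since $\Psi$ is nondecreasing. So $\eta X'$ belongs to the class. With probability $p$, it lies in $2m(1-\delta)\,T$, where $T\coloneqq\bigcup_iU_iT_0$.

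We now bound the Gaussian maximum over $T$. The maximum of $\sqrt m\,\langle v,G\rangle$ over one rotated cube is a sum of $m$ independent copies of $|g|$, and $\E[e^{2|g|}]=2e^2\Phi(2)$. By Jensen's inequality,
\begin{align*}
2\sqrt m\;\E[F(G)]&\le\log N+m\log\bigl(2e^2\Phi(2)\bigr)\\
&=m\log\bigl(e^4(1+e^{-4})\Phi(2)\bigr)+O(\log d)=\frac{4m}{\kappa_-}+O(\log d).
\end{align*}
Lemma~\ref{lem:test}(ii) gives $2m(1-\delta)\le c_d\,(2\sqrt m\,e_Q(p)/\kappa_-+O(1))$. Since $\sqrt m\sim\sqrt{\rho(p)/2}\;d^{1/4}$,
\begin{align*}
\liminf_{d\to\infty}\frac{c_d}{d^{1/4}}\ge(1-\delta)\,\kappa_-\frac{\sqrt{\rho(p)/2}}{e_Q(p)} .
\end{align*}
Letting $\delta\to0$ and taking the supremum over $p$ proves the lower bound in (i). For (ii), take $p=1$ and use Lemma~\ref{lem:test}(i) instead. The strict inequality $\kappa_->1$ holds because $(1+e^{-4})\Phi(2)<1.0184\times0.9773<0.9953$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}(iii)]
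Let $\sigma=1$, $\alpha\le1$ and $\ell\coloneqq\log(1/p)$. At $p=1$, the ratio in \eqref{eq:rho} equals $\sqrt{\alpha/\pi}$. By Lemma~\ref{lem:test}, $e_Q(p)^2\ge\frac\pi2(1+4\ell/\pi)$. It is therefore enough to show that $\rho(p)\le1+4\ell/\pi$.

For $\ell\le3$, we have $\rho(p)\le e^{\ell/2}\le1+4\ell/\pi$, by convexity and $e^{3/2}<4.5<1+12/\pi$. For $\ell\ge3$, take $\lambda=3/4$ in \eqref{eq:rho} and use $1+(e^{\Psi}-1)/p\le e^{\Psi}/p$. For both envelopes, this gives
\begin{align*}
\rho(p)^2\le\frac1{1-\lambda}+\frac{2\ell}{\lambda^2}\le4(1+\ell)\le(1+\ell)^2\le\Bigl(1+\frac{4\ell}\pi\Bigr)^2,
\end{align*}
which completes the proof.
\end{proof}

\end{document}
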